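\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}

\title{SPONTANEOUS COALITION FRAGMENTATION:\\ A CASCADE FROM SPIN GLASS\\[4pt]
\large How many coalitions form when alliances fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galam's spin glass model of coalition forming is studied for $n$ actors with
Gaussian bilateral propensities, without postulating that there are only two
coalitions. Two equal blocs are proved to be the exact ground state once the
alliance exchange exceeds the sharp threshold $2\sqrt{\log n/n}$, which is
$\sqrt n$ times less than the original stability condition requires. Below the
threshold the number of coalitions is of order $\log n$, and their sizes decrease
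geometrically. The same cascade follows the dissolution of one bloc, however
strong the surviving alliance is. In particular, the ground state of the Potts
glass with unlimited colors uses $\Theta(\log n)$ of them.
\end{abstract}

\section{Introduction}

Disordered magnets offer a natural language for actors who choose sides under
conflicting pressures. After the landscape theory of Axelrod and Bennett
\cite{AB}, Galam \cite{G96,G99} combined random bonds $J_{ij}$, inherited from
history, with Mattis couplings $\epsilon_i\epsilon_jC_{ij}$ produced by alliances.
His main conclusion is that blocs are stable when $C_{ij}>|J_{ij}|$, and that the
members of a dissolved bloc undergo fragmentation. Vinogradova and Galam \cite{VG}
later studied stabilization through the absence of frustrated cycles.

These works allow only two coalitions, so fragmentation itself cannot be measured
in them. Florian and Galam \cite{FG} removed this restriction and let the minimum
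of the energy select the number of coalitions. They computed it for examples with
at most 17 actors. For random propensities, N\'eda et al.\ \cite{Neda} studied a
percolation-like transition of the largest coalition. The same optimization problem
is known as correlation clustering \cite{BBC}, for which the error made on a planted
partition has been bounded \cite{JH}, and as welfare maximization in hedonic games
\cite{BCS}.

For the Potts glass with a fixed number $q$ of colors the free energy is known
\cite{Pan}. Mourrat \cite{Mou} proved that the colors can be unequally populated
when $q$ is large, and Kim \cite{Kim} showed this at zero temperature for
$q\geq56$. Such results concern the leading order of the energy and do not see
coalitions of $o(n)$ actors. We know of no earlier result giving the order of the
number of coalitions, or even showing that it diverges.

Here we determine this order, together with the decay of the sizes, and we find the
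alliance strength at which fragmentation sets in. The difficulty is that the actors
left out of the large coalitions are selected by the optimization, so their mutual
propensities are no longer an independent sample. We control this selection at all
scales by a shift of the propensities. Gaussian changes of measure and Peierls-like
counts of preimages are classical. What is new is the particular shift and the two
counts it allows.

Section 2 defines the model and states the results. The shift is built in
Section 3. Sections 4 and 5 use it to establish the cascade for an arbitrary
background of alliances. Strong alliances are introduced in Section 6. The cold war
is treated in Section 7 and the dissolution of one bloc in Section 8. We end with
some open points.

\section{The multimodal model}

There are $n$ actors. The propensities $J_{ij}=J_{ji}$, $i<j$, are independent
standard Gaussians, and $J_{ii}=0$. Alliances add a deterministic symmetric matrix
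$M$ with zero diagonal, and $W=J+M$. A configuration is any partition $P$ of the
actors into coalitions. Let $X_{ij}(P)$ be $1$ if $i$ and $j$ are together and $0$
otherwise. The energy is $H=-G_J$, with the gain
\begin{equation}
G_J(P)=\sum_{i<j}(J_{ij}+M_{ij})X_{ij}(P).
\end{equation}
For $M_{ij}=\epsilon_i\epsilon_jC_{ij}$ and at most two coalitions, $H$ is the
zero-field Hamiltonian of \cite{G99} up to a constant. As in \cite{FG}, we put no
limit on the number of coalitions.

The ground state is almost surely unique. List its coalitions $S_1,\dots,S_K$ by
decreasing size $s_k=|S_k|$, breaking ties by the smallest member, and set
\[
U_k=S_k\cup\dots\cup S_K,\qquad n_k=|U_k|,\qquad n_{K+1}=0 .
\]
``With high probability'' means with probability tending to one as $n\to\infty$.

\subsection{THREE WORLDS}

Take $M_{ij}=C\epsilon_i\epsilon_j$ for $i\neq j$, with $C\geq0$ and $n$ even. The
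actors with $\epsilon_i=1,-1,0$ form respectively the bloc $A$, the bloc $B$ and the
non-aligned set $Z$. We consider the \emph{world alliance} $|A|=n$, the \emph{cold
war} $|A|=|B|=n/2$, and the \emph{unique leader} $|A|=|Z|=n/2$. Put
\begin{equation}
p=|A|,\qquad C_*=\sqrt{2\log n/p}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} {\itshape For $0<\zeta<1$ there are constants
$c_0,c_1>0$ such that, for any sequence $C=C_n$, the following holds with high
probability.
\begin{enumerate}
\item[(i)] For the world alliance and the cold war with $C\geq(1+\zeta)C_*$, the
coalitions are exactly the blocs.
\item[(ii)] For the same two worlds with $C\leq(1-\zeta)C_*$,
\begin{equation}\label{K}
c_0\log n\leq K\leq c_1\log n ,
\end{equation}
and for every $k\geq3$ with $n_k\geq c_1\log n$,
\begin{equation}\label{geo}
c_0\,n_k\leq n_{k+1}\leq(1-c_0)\,n_k .
\end{equation}
\item[(iii)] For the unique leader with any $C\geq0$, Eq.~(\ref{K}) holds, and so
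does Eq.~(\ref{geo}) for every $k\geq1$ with $n_k\geq c_1\log n$.
\end{enumerate}}

Thus each coalition takes a finite fraction of the remaining actors and leaves a
finite fraction out. Part (iii) with $C=0$ is the pure Potts glass. Part (i) follows
the usual first moment pattern of exact recovery \cite{ABH}. The substance lies in
(ii) and (iii).

\subsection{ARBITRARY ALLIANCES}

Both come from a statement valid for every $M$. Given $0<\kappa<1$, call a set $U$ of
actors \emph{weak} if
\begin{equation}
\sum_{i<j,\ i,j\in F}|M_{ij}|\leq\kappa^{-1}|F|^{3/2}\qquad
\text{for all }F\subset U .
\end{equation}
Subsets of a weak set are weak.

\claim{Theorem 2}{For each $\kappa$ there are $c_0,c_1>0$ such that, for any
sequence of matrices $M$, the following holds with high probability. Let
$k_0\geq0$ be any index such that $s_k\geq\kappa n$ for all $k\leq k_0$ and
$U_{k_0+1}$ is weak. Then Eq.~(\ref{geo}) holds for every $k>k_0$ with
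$n_k\geq c_1\log n$.}

\subsection{NOTATION}

We write $J(F,F')=\sum_{i\in F,j\in F'}J_{ij}$, and $J_U$ for the restriction of $J$
to $U\times U$. The operator norm is $\|\cdot\|$. Scalar products of symmetric
arrays, and their Euclidean norms $|\cdot|$, run over pairs $i<j$. Every partition
$Q$ of an $m$-set $U$ satisfies $|\langle J_U,X(Q)\rangle|\leq\|J_U\|m/2$.

We use two standard facts \cite{Ver}. First, an $L$-Lipschitz function of independent
standard Gaussians falls $x$ below its mean with probability at most
$e^{-x^2/2L^2}$. Second, let $N$ be either $\|J_U\|$ for a fixed $m$-set or the norm
of a standard Gaussian vector in dimension $m$. Then $\PP(N\leq3\sqrt m)\to1$ as
$m\to\infty$, and for $z$ above an absolute constant
\begin{equation}\label{tail}
\PP(N>z\sqrt m)\leq e^{-z^2m/8}.
\end{equation}

In Sections 3 to 5, $\Lambda$ is an integer, large in terms of $\kappa$, and
$\delta=\Lambda^{-3}$. We write $x\lesssim y$ when $x\leq\Lambda^{c}y$ with an
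\emph{absolute} exponent $c$. The constants $c_2,c_3,\dots$ are absolute, and $n$ is
large.

\section{Shifting the propensities}

\subsection{HEADS AND REGULAR LEVELS}

A \emph{head} is a list $\alpha=(S_1,\dots,S_r)$ of disjoint nonempty sets, ordered as
above, with $s_b\geq\delta n_b$ for all $b\leq r$. Here
$n_b=n-s_1-\dots-s_{b-1}$, and $r=0$ is allowed. The remaining actors form its
\emph{tail} $U$, of size $m=n_{r+1}$. Let $\sigma(j)=s_b$ for $j\in S_b$, and
$\sigma(j)=0$ on the tail.

Since $n_{b+1}\leq(1-\delta)n_b$, we have for $\gamma\geq1/8$ and $y>0$
\begin{equation}\label{sums}
\sum_{a\leq b}n_a^{-\gamma}\lesssim n_b^{-\gamma},\qquad
\sum_{j\notin U}e^{-(\sigma(j)/y)^{1/4}}\lesssim y .
\end{equation}
The second bound holds because the sets $S_b$ of size at most $x$ contain at most
$x/\delta$ actors altogether.

Two heads are in the same \emph{class} if they have the same $r$, $s_r$ and $m$, and
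the same integer part of $\log s_b/\log(1+\delta/8)$ for each $b$. These integers form
a monotone sequence of length at most $1+\delta^{-1}\log n$, with values at most
$16\delta^{-1}\log n$. Hence there are at most $n^{20/\delta}$ classes.

For a head with a nonempty tail, define for $b\leq r$
\begin{equation}
\rho_b=\frac{n_b}{m},\qquad
\xi_b=\Big(\frac{J(j,S_b)}{\sqrt{s_b}}\Big)_{j\in U},\qquad
L=\max\Big\{\frac{\|J_U\|}{\sqrt m},\
\max_{b\leq r}\frac{|\xi_b|}{\rho_b^{1/8}\sqrt m}\Big\}.
\end{equation}
For a fixed head the $\xi_b$ are standard Gaussian vectors. They, the matrix $J_U$,
and the remaining orthogonal component of $J$ are mutually independent.

Level $k$ of the ground state is \emph{regular} if all earlier levels are regular,
$L\leq\Lambda$ for the head $(S_1,\dots,S_{k-1})$, and $s_k\geq\delta n_k$. By
Cauchy--Schwarz, a regular level obeys
\begin{equation}\label{reg}
\sum_{j\in U_k}|J(j,S_b)|\leq\Lambda\,n_k^{7/8}n_b^{5/8}\qquad(b\leq k).
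\end{equation}
So if level $r$ is regular, the head $(S_1,\dots,S_r)$ is \emph{calm}, by which we mean
\begin{equation}\label{calm}
|J(S_a,S_b)|\leq\Lambda\,n_b^{7/8}n_a^{5/8}\qquad(a\leq b\leq r).
\end{equation}
Calmness involves no propensity of an actor in the tail.

\subsection{THE SHIFT}

Fix a head with $r\geq1$ and put $w_b=s_b^{1/4}$. For any partition $Q$, and for actors
$j$ and indices $a,b\leq r$, let
\[
f_{jb}=\frac1{s_b}\sum_{i\in S_b}X_{ij}(Q),\qquad
q_{ab}=\frac1{s_as_b}\sum_{i\in S_a,\,j\in S_b}X_{ij}(Q),
\]
where $X_{jj}=1$. Define the nonnegative quantities
\begin{equation}
\Phi(Q)=\sum_bw_b(1-q_{bb})+\sum_{a<b}w_bq_{ab},\qquad
R_j(Q)=\sum_bw_bf_{jb}+\frac8\delta\,\Phi(Q).
\end{equation}
The term $\Phi$ penalizes splitting or merging the sets $S_b$. The first term of $R_j$
penalizes actor $j$ for joining them. Given $g>0$ and a set $T$ of $\tau\leq n_r$
actors, set
\begin{equation}
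\Psi(Q)=g\sum_{j\in T}R_j(Q).
\end{equation}
This is affine in $X(Q)$. So there is an array $D$, depending only on
$(\alpha,T,g)$, with $G_{J+D}=G_J-\Psi+\text{constant}$. We call it the \emph{shift}.

The penalty cannot be avoided by forming other coalitions of similar sizes.

\claim{Lemma 1}{Suppose $Q$ has distinct coalitions $Q_1,\dots,Q_r$ with
$|Q_c|\leq(1+\delta/8)s_c$, and all its other coalitions have at most $s_r/2$ members.
Then $R_j(Q)\geq\max(s_r,s_c/2)^{1/4}$ for every $j\in Q_c$.}

To prove it, let $d\geq c$ be the first index with $d=r$ or
$s_{d+1}<(1-\delta/2)s_d$. Then
$s_c-s_d\leq\frac\delta2(s_c+\dots+s_{d-1})\leq\frac\delta2n_c\leq s_c/2$. It is
therefore enough to show $R_j\geq w_d$. This is clear if $\Phi\geq\delta w_d/8$.

Otherwise $q_{bb}>1-\delta/8$ for $b\leq d$, and $q_{ab}<\delta/8$ for $a<b\leq d$. Let
$\pi(b)$ be a coalition of $Q$ holding the largest fraction of $S_b$. That fraction is
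at least $q_{bb}$. The coalitions $\pi(1),\dots,\pi(d)$ are distinct, since
$\pi(a)=\pi(b)$ would give $q_{ab}>(1-\delta/8)^2$. Each has more than
$(1-\delta/8)s_d$ members, and by the choice of $d$ only $Q_1,\dots,Q_d$ can be that
large. Hence $Q_c=\pi(b)$ for some $b\leq d$, and
$R_j\geq w_bq_{bb}+\Phi\geq w_b\geq w_d$. \hfill$\square$

\subsection{COUNTING WITH THE SHIFT}

We call $\langle J,D\rangle+|D|^2/2$ the \emph{price} of the shift. It is the decrease
of the logarithm of the Gaussian density from $J$ to $J+D$. Suppose events $E_\iota$
come with shifts $D_\iota$ whose price is at most $\Gamma$ on $E_\iota$, and that no
point lies in more than $N$ of the sets $E_\iota+D_\iota$. Then
\begin{equation}\label{count}
\sum_\iota\PP(E_\iota)\leq e^\Gamma\sum_\iota\PP(E_\iota+D_\iota)\leq Ne^\Gamma .
\end{equation}

To bound the price, let $Y_j=\sum_bs_b^{-3/4}|J(j,S_b)|$. The definition of $D$ gives
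\begin{align*}
\langle J,D\rangle&\leq g\sum_{j\in T}Y_j
+\frac{8g\tau}\delta\sum_{a\leq b}\frac{w_b|J(S_a,S_b)|}{s_as_b},\\
|D|^2&\lesssim g^2\tau\sum_bs_b^{-1/2}+g^2\tau^2\sum_{a\leq b}s_a^{-1}s_b^{-1/2}.
\end{align*}
For a calm head, each term of the first double sum is $\lesssim n_b^{1/8}n_a^{-3/8}$.
Using Eq.~(\ref{sums}) and $\tau\leq n_r$, we get
\begin{equation}\label{price}
\text{price}\lesssim g\sum_{j\in T}Y_j+\tau\big(gn_r^{-1/4}+g^2n_r^{-1/2}\big).
\end{equation}

To bound $N$ we compare two preimages of one point. If $J+D=\tilde J+\tilde D$, then
for any partitions $Q,Q'$,
\begin{multline}\label{pair}
[\Psi(Q')-\Psi(Q)]+[\tilde\Psi(Q)-\tilde\Psi(Q')]\\
=[G_J(Q')-G_J(Q)]+[G_{\tilde J}(Q)-G_{\tilde J}(Q')].
\end{multline}

\section{The viewpoint of the actors left out}

There are $\binom nm$ possible tails of size $m$. We first show that in effect only
$e^{O(m)}$ of them compete. Any property that fails for a fixed set with a
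sufficiently small probability $e^{-cm}$ then holds for the actual tail. Throughout
this section we fix a class with $m\geq\log n$.

\subsection{FEW TAILS COMPETE}

Let $\alpha^\circ$ be the partition made of the head $\alpha$, with every tail actor
alone. For $\theta\geq\Lambda$ let $E_\alpha(\theta)$ be the event that
\begin{enumerate}
\item[(a)] $\alpha$ is calm and is the unique ground state of the actors outside $U$;
\item[(b)] $|\xi_b|\leq\theta\rho_b^{1/8}\sqrt m$ for all $b\leq r$;
\item[(c)] $G_J(Q)\leq G_J(\alpha^\circ)+\theta m^{3/2}$ for every partition $Q$ of all
the actors.
\end{enumerate}

\claim{Lemma 2}{Summing over the class,
$\sum_\alpha\PP(E_\alpha(\theta))\leq\theta^{c_2m}$.}

For $r=0$ there is only one head. For $r\geq1$ use the shift with $T=U$ and
$g=\theta^{-c_3}m^{1/4}$. By (b) we have
$\sum_{j\in U}|J(j,S_b)|\leq\theta m^{7/8}n_b^{5/8}$, so
$\sum_{j\in U}Y_j\lesssim\theta m^{3/4}$. By Eq.~(\ref{price}) the price is at most $m$
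if $c_3$ is large enough.

Fix a point of $E_\alpha(\theta)+D$, and suppose it also comes from a head
$\tilde\alpha$ with tail $\tilde U$. Apply Eq.~(\ref{pair}) to $Q=\alpha^\circ$ and
$Q'=\tilde\alpha^\circ$, noting that $\Psi(Q)=\tilde\Psi(Q')=0$. The left side is
nonnegative. If $\tilde U=U$ and $\tilde\alpha\neq\alpha$, the right side is negative
by (a). So distinct preimages have distinct tails.

In general the right side is at most $2\theta m^{3/2}$ by (c). Lemma 1, applied to the
head $\tilde\alpha$ and the partition $\alpha^\circ$, then gives
\[
g\sum_{j\in\tilde U}(\sigma(j)/3)^{1/4}\leq\tilde\Psi(\alpha^\circ)\leq2\theta m^{3/2},
\]
where $\sigma$ refers to $\alpha$. With $y=3m\theta^{4(c_3+1)}$ this reads
$\sum_{j\in\tilde U}(\sigma(j)/y)^{1/4}\leq2m$. By Eq.~(\ref{sums}), the number of such
$m$-sets is at most
\[
\frac{e^{2m}}{m!}\Big(\sum_{j=1}^ne^{-(\sigma(j)/y)^{1/4}}\Big)^m\leq\theta^{c_4m}.
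\]
Eq.~(\ref{count}) concludes the proof. \hfill$\square$

\subsection{A FIXED GROUP FORMS A LARGE COALITION}

\claim{Lemma 3}{Let $U$ be a fixed weak set of size $m\geq\log n$. The probability that
$\|J_U\|\leq\Lambda\sqrt m$ and that the ground state of $U$ alone has no coalition of
size at least $\delta m$ is at most $2e^{-\Lambda m/800}$.}

We first bound the optimal gain from below. Let $u=\lfloor m/(2\Lambda)\rfloor$. For
$F\subset U$ with $|F|=2u$, let $V_F$ be the maximum of $\langle J_F,X\rangle$ over
partitions of $F$. Following a classical device from discrepancy theory \cite{ES},
take a fixed half $F_1$ of $F$ and add to it each $j$ of the other half with
$J(j,F_1)>0$. This gives $\EE V_F\geq u^{3/2}/\sqrt{2\pi}$.

Let $V$ be $\Lambda$ times the average of $V_F$ over all $F$. Then
$\EE V\geq0.1\,m^{3/2}/\sqrt\Lambda$. A given pair lies in at most a fraction
$\Lambda^{-2}$ of the sets $F$. So each partial derivative of $V$ lies in
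$[0,1/\Lambda]$, and $V$ is $(m/\Lambda)$-Lipschitz. Now choose $\Lambda$ disjoint sets
$F$ at random, partition each so as to attain $V_F$, and leave the other actors alone.
The mean contribution of $M$ is at least $-m^{3/2}/(\kappa\Lambda)$. Hence, except with
probability $e^{-\Lambda m/800}$, the optimal gain of $U$ is at least
\begin{equation}\label{low}
\Big(\frac{0.05}{\sqrt\Lambda}-\frac1{\kappa\Lambda}\Big)m^{3/2}.
\end{equation}

Next apply the exponential Markov inequality with parameter $\Lambda^2/\sqrt m$ to each
of the $\Lambda^{3m}$ colorings of $U$ with $1/\delta$ colors. Except with probability
$e^{-\Lambda m}$, the partitions into color classes all satisfy
\begin{equation}\label{col}
\langle J_U,X\rangle\leq\frac{\Lambda^2|X|^2}{2\sqrt m}+\frac{2m^{3/2}}\Lambda .
\end{equation}
Let $Q$ be a partition of $U$ with all coalitions smaller than $\delta m$, and give each
coalition an independent uniform color. The mean of $X_{ij}$ is
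$(1-\delta)X_{ij}(Q)+\delta$, and that of $|X|^2$ is at most $\delta m^2$. Averaging
Eq.~(\ref{col}) and using $\|J_U\|\leq\Lambda\sqrt m$ gives
$\langle J_U,X(Q)\rangle\leq3m^{3/2}/\Lambda$. The matrix $M$ adds at most
$\sqrt\delta\,m^{3/2}/\kappa$. For large $\Lambda$ the total is below
Eq.~(\ref{low}), so $Q$ is not optimal. \hfill$\square$

\subsection{REGULARITY IS INHERITED}

\claim{Lemma 4}{The probability that the ground state begins with a head of the class,
that its first $r$ levels are regular, that $U_{r+1}$ is weak, and that level $r+1$ is
not regular, is at most $e^{-m}$.}

Fix a head $\alpha$ with a weak tail. On the event considered, property (a) holds, and
the ground state restricted to $U$ is the ground state of $U$ alone. If $L\leq2\ell$
with $\ell\geq\Lambda$, it follows that
\begin{equation}\label{before}
\max_QG_J(Q)\leq G_J(\alpha^\circ)+2\ell m^{3/2}.
\end{equation}

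Suppose first that $\ell<L\leq2\ell$, where $\ell=2^i\Lambda$ and $i\geq0$, and that the
maximum defining $L$ is attained by $\xi_b$. Let $\rho\geq1$ be the least value of
$\rho_b$ in the class, so that $\rho\leq\rho_b\leq2\rho$. Replace $\xi_b$ by any vector
$\xi'$ of norm at most $3\sqrt m$, keeping the other independent components of $J$.
This affects neither (a) nor $G_J(\alpha^\circ)$. It changes any $G_J(Q)$ by at most
\[
\sqrt{s_b}\sum_{j\in U}|\xi_b(j)-\xi'(j)|\leq3\ell\rho_b\,m^{3/2}.
\]
By Eq.~(\ref{before}), the new propensities lie in $E_\alpha(10\ell\rho)$.

Condition on the other components. The case under study has conditional probability at
most $e^{-\ell^2\rho^{1/4}m/8}$ by Eq.~(\ref{tail}). Whenever it is possible at all, we
have just seen that $E_\alpha(10\ell\rho)$ has conditional probability at least $1/2$.
We integrate, and sum over $\alpha$ with Lemma 2. For large $\Lambda$ this case has
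total probability at most
\[
2e^{-\ell^2\rho^{1/4}m/8}(10\ell\rho)^{c_2m}\leq e^{-\ell m}.
\]
If the maximum is attained by $J_U$, replace $J_U$ by any matrix of norm at most
$3\sqrt m$. Gains change by at most $2\ell m^{3/2}$, and the same bound follows with
$\rho=1$. Summing over $\ell$ and over the maximizing component, the case $L>\Lambda$
has probability at most $2ne^{-\Lambda m}$.

There remains the case $L\leq\Lambda$ and $s_{r+1}<\delta m$. Then $J_U$ lies in the
event of Lemma 3. The same replacement of $J_U$, with $\ell=\Lambda$, bounds the total
probability by $4e^{-\Lambda m/800}(10\Lambda)^{c_2m}$. Since $c_2$ is absolute and
$m\geq\log n$, the two cases add up to less than $e^{-m}$ for large $\Lambda$.
\hfill$\square$

\section{The fragmentation cascade}

We now show that a regular coalition cannot absorb nearly all the remaining actors.
The shift is used to make a small group of its members want to leave. There are many
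such groups, and the shifted propensities reveal at least half of the one chosen.

\claim{Lemma 5}{There is $\nu=\nu(\Lambda)>0$ with the following property. Consider a
class with $r\geq1$, $s=s_r\geq\log n$ and $m\leq\tau/16$, where
$\tau=\lfloor\nu s\rfloor$. The probability that the ground state begins with a head
of this class, that level $r$ is regular and that $U_r$ is weak, is at most
$e^{-\tau}$.}

Call this event $E$, and let $P$ be the ground state. For a $\tau$-subset $T$ of $S_r$,
let $P^T$ be obtained from $P$ by leaving each actor of $T$ alone. The loss
$G_J(P)-G_J(P^T)$ is nonnegative. Its average over $T$ is at most $2\tau/s$ times the
internal gain of $S_r$. That gain is nonnegative, and it is $\lesssim s^{3/2}$ by
regularity and weakness. Also $\sum_{j\in S_r}Y_j\lesssim s^{3/4}$, by
Eqs.~(\ref{reg}) and (\ref{sums}). By Markov's inequality, on $E$ at least half of the
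sets $T$ satisfy
\begin{equation}\label{good}
G_J(P)-G_J(P^T)\leq\Lambda^{c_5}\tau\sqrt s,\qquad
\sum_{j\in T}Y_j\leq\Lambda^{c_5}\tau s^{-1/4}.
\end{equation}
For a fixed partition $P$ and set $T$, let $E_{P,T}$ be the part of $E$ on which $P$ is
the unique ground state and Eq.~(\ref{good}) holds. Then
\begin{equation}\label{many}
\sum_{P,T}\PP(E_{P,T})\geq\frac12\binom s\tau\PP(E)
\geq\frac12\Big(\frac s\tau\Big)^\tau\PP(E).
\end{equation}

Use the shift with $g=8\Lambda^{c_5}s^{1/4}$, and put $t=gs^{1/4}$. Then
$\Psi(P)=\tau t$, and the loss in Eq.~(\ref{good}) is at most $\tau t/8$. By
Eq.~(\ref{price}) the price is $\lesssim\tau$.

Suppose $(P,T)$ and $(\tilde P,\tilde T)$ give the same shifted point. If
$\tilde T=T$, Lemma 1 gives $\Psi(\tilde P)\geq\tau t$ and $\tilde\Psi(P)\geq\tau t$.
The left side of Eq.~(\ref{pair}) with $Q=P$, $Q'=\tilde P$ is then nonnegative.
Uniqueness of the ground states forces $\tilde P=P$. So it suffices to count the sets
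$\tilde T$.

Take $Q=P$ and $Q'=\tilde P^{\tilde T}$ in Eq.~(\ref{pair}). Its right side is at most
$\tau t/8$, because $G_J(Q')\leq G_J(P)$ and
$G_{\tilde J}(P)\leq G_{\tilde J}(\tilde P)$. Let
$v(j)=\max(1,\sigma(j)/(3s))^{1/4}$ on the head of $P$, and $v(j)=0$ on its tail. Then
\begin{align*}
\Psi(Q')&\geq t\,(|T\setminus\tilde T|-m),\\
\tilde\Psi(P)&\geq t\sum_{j\in\tilde T}v(j),\\
\tilde\Psi(Q')&\leq\tau t\,(1/s+16\nu/\delta)\leq\tau t/8 .
\end{align*}
The first line is Lemma 1, since at most $m$ actors of $T\setminus\tilde T$ lie in the
tail of $\tilde P$. The second is Lemma 1 as well. The third uses
$\tilde\Phi(Q')\leq s^{1/4}[1-(1-\tau/s)^2]$, and holds for $\nu\leq\delta/200$.
Altogether,
\[
|\tilde T\setminus T|+\sum_{j\in\tilde T}v(j)\leq\frac54\tau+m .
\]
As $\sum_{j\in\tilde T}v(j)\geq\tau-m$, we obtain $|\tilde T\setminus T|\leq\tau/2$ and
$\sum_{j\in\tilde T}v(j)\leq2\tau$.

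By Eq.~(\ref{sums}), $\sum_je^{-v(j)}\leq\Lambda^{c_6}s$. Choosing first
$\tilde T\cap T$ and then $\tilde T\setminus T$, the number of possible $\tilde T$ is
at most
\[
2^\tau e^{2\tau}\sum_{z\leq\tau/2}\frac{(\Lambda^{c_6}s)^z}{z!}
\leq(2e^3)^\tau\Big(\frac{\Lambda^{c_6}s}\tau\Big)^{\tau/2}.
\]
Eqs.~(\ref{count}) and (\ref{many}) now give
$\PP(E)\leq\big(e^{\Lambda^{c_7}}\sqrt\nu\,\big)^\tau$. This is at most $e^{-\tau}$ for
small $\nu$. \hfill$\square$

\medskip
We can now prove Theorem 2. Fix $\Lambda$, then $\nu$, and let
$c_1=50/(\nu\delta^2)$. Apply Lemma 4 to all classes with $m\geq c_1\log n$. Apply
Lemma 5 to all its classes with $s\geq\delta c_1\log n$. There are at most
$n^{20/\delta}$ classes, so with high probability none of the exceptional events
occurs, and moreover $\|J\|\leq3\sqrt n$.

The levels $k\leq k_0$ are then regular. Indeed $s_k\geq\kappa n\geq\delta n_k$, and
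the bound on $\|J\|$ gives $L\leq3/\sqrt\kappa\leq\Lambda$. By Lemma 4 and induction,
every level $k>k_0$ with $n_k\geq c_1\log n$ is regular, so
$n_{k+1}\leq(1-\delta)n_k$. Lemma 5 gives
$n_{k+1}>\lfloor\nu s_k\rfloor/16\geq\nu\delta n_k/32$. This is Eq.~(\ref{geo}).
\hfill$\square$

\medskip
The number of coalitions follows. The upper bound in Eq.~(\ref{geo}) brings $n_k$
below $c_1\log n$ in $O(\log n)$ steps, and fewer than $c_1\log n$ coalitions then
remain. If $n_{k_0+1}$ is at least a fixed positive power of $n$, the lower bound shows
that of order $\log n$ steps are needed. In that case Eq.~(\ref{K}) holds, after
adjusting the constants.

\section{Setting up strong alliances}

We return to the three worlds and write $C=\lambda/\sqrt n$. Let $\lambda_0$ be a large
constant, depending on $\zeta$. If $\lambda\leq\lambda_0$, the set of all actors is weak
with $\kappa=1/\lambda_0$, and Theorem 2 with $k_0=0$ gives (ii) and (iii). From now on
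$\lambda>\lambda_0$, and we work on the event $\|J\|\leq3\sqrt n$.

Let $S_A$ and $S_B$ be coalitions of the ground state holding the largest parts of $A$
and $B$. All references to $B$ are omitted when it is empty. The \emph{defectors} are
$\Delta=(A\setminus S_A)\cup(B\setminus S_B)$, and $d=|\Delta|$.

Call a pair misplaced if it is split inside a bloc or joined across the blocs. Each such
pair costs $C$ relative to the partition into blocs, while the contribution of $J$ to
the gain varies by at most $3n^{3/2}$. So at most $3n^2/\lambda$ pairs are misplaced. At
least $pd/2$ pairs are split, whence $d\leq12n/\lambda$ and $p-d\geq n/3$. Also
$S_A\neq S_B$, since otherwise $(p-d)^2$ pairs would be misplaced.

Now move every defector to the coalition of its own bloc. The alliance gain increases by
at least $Cd(p-d)\geq Cdn/3$. Only pairs meeting $\Delta$ change. In any partition $Q$,
the contribution of $J$ from these pairs has absolute value at most
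\[
\|J\|\sum_{S\in Q}\sqrt{|S\cap\Delta|\,|S|}\leq3n\sqrt d .
\]
Optimality gives $Cdn/3\leq6n\sqrt d$, that is,
\begin{equation}\label{def}
d\leq324/C^2=324\,n/\lambda^2 .
\end{equation}
For a set $F$ disjoint from $S_A\cup S_B$, only defectors carry nonzero entries of $M$.
The sum of $|M_{ij}|$ over its pairs is thus at most
$\frac C2\min(|F|,d)^2\leq9|F|^{3/2}$. Hence the complement of $S_A\cup S_B$ is weak,
with $\kappa=1/9$.

\section{The cold war threshold}

In this section $Z$ is empty. By Eq.~(\ref{def}), $S_A$ and $S_B$ are the largest
coalitions. Put $x=C^2p/2\geq\lambda^2/4$, so that $C=C_*$ corresponds to $x=\log n$.

\subsection{ABOVE THE THRESHOLD}

Prescribe a set $\Delta$ of size $d$, with $1\leq d\leq12n/\lambda$, and prescribe which
of its members sit in the coalition of the opposite bloc. Let $\Sigma$ be the sum of
$W_{ij}$ over defectors $j$ and non-defectors $i$ of the same bloc, minus the sum over
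these switching defectors $j$ and non-defectors $i$ of the opposite bloc. If $\Sigma$
has $v$ terms, it is Gaussian with mean $Cv$ and variance $v$, and $v\geq d(p-d)$.

Passing to the partition into blocs gains $\Sigma$, plus a contribution from the pairs
inside $\Delta$. In the latter, the part due to $M$ is nonnegative, and the part due to
$J$ is at least $-3\sqrt n\,d$. A ground state of the prescribed kind therefore requires
$\Sigma\leq3\sqrt n\,d\leq9Cv/\lambda$. This has probability at most
$e^{-(1-\gamma)xd}$, with $\gamma=O(1/\lambda)$. Summing over the prescriptions,
\begin{equation}\label{first}
\PP\big(d\text{ defectors},\ \|J\|\leq3\sqrt n\big)
\leq\Big(\frac{2en}d\,e^{-(1-\gamma)x}\Big)^d .
\end{equation}
If $C\geq(1+\zeta)C_*$, then $\gamma\to0$ and the sum over $d\geq1$ tends to zero. This
proves (i).

\subsection{BELOW THE THRESHOLD}

Let $x\leq(1-\zeta)^2\log n$, and put
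$\bar d=\lceil ne^{-0.9x}\rceil\geq n^{0.1}$. For large $\lambda_0$,
Eq.~(\ref{first}) gives $d\leq\bar d$ with high probability.

Call an actor $j$ \emph{reluctant} if $W(j,A)\leq-\sqrt n$ and $W(j,B)\leq-\sqrt n$. The
two conditions are independent. For its own bloc the condition is a Gaussian deviation
of $\sqrt{2x}+O(1)$ standard deviations. For the other bloc it has probability at least
$1/2$. With $\zeta'=\min(\zeta,0.1)$ and $\lambda_0$ large, an actor is thus reluctant
with probability at least $\frac12e^{-(1+\zeta')x}\geq\frac12n^{\zeta-1}$.

The events for two actors $i,j$ are independent given $J_{ij}$. A value
$|J_{ij}|\leq\log n$ moves the standardized thresholds, which are $O(\sqrt{\log n})$, by
$O(\log n/\sqrt n)$. It therefore changes each probability by a factor $1+o(1)$. Larger
values have probability smaller than any power of $n$. By Chebyshev's inequality, with
high probability there are at least $\frac n4e^{-(1+\zeta')x}$ reluctant actors.

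Few of them belong to $S_A$. Every $j\in S_A$ has $W(j,S_A)\geq0$, since it could stand
alone. The vector $y=\mathbf 1_{S_A}-\mathbf 1_A$ is supported on $\Delta$, and
$|(My)_j|\leq Cd\leq\sqrt n/2$ by Eq.~(\ref{def}). So a reluctant $j\in S_A$ has
$(Jy)_j\geq\sqrt n/2$.

By Eq.~(\ref{tail}) and a union bound, with high probability every principal submatrix
of $J$ of size $2\bar d$ has squared norm $O(\bar d\log(en/\bar d))=O(x\bar d)$. Any
$f\leq\bar d$ reluctant members of $S_A$ then satisfy $fn/4=O(x\bar d^{\,2})$, that is,
\[
f=O(nxe^{-1.8x}).
\]
For large $\lambda_0$ this is less than $\bar d$, so it bounds their total number. The
same holds for $S_B$. Consequently at least
$\frac n8e^{-(1+\zeta')x}\geq n^\zeta/8$ actors lie outside $S_A\cup S_B$. They form a
weak set by Section 6. Theorem 2, with $k_0$ equal to the number of blocs, gives (ii).

\section{A single surviving alliance}

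Let now $|A|=|Z|=n/2$, and let $F$ be either $Z$ or the set of all actors. An actor
$j\in Z$ has $J(j,F)\leq-\sqrt n$ with probability at least $0.07$. By the Chebyshev
argument above, with high probability at least $n/50$ actors of $Z$ do so.

Suppose a coalition $S$ of the ground state differs from $F$ by $z$ actors. At most $z$
of these $n/50$ actors are outside $S$. Those inside have $J(j,S)\geq0$, so the $j$-th
entry of $J(\mathbf 1_S-\mathbf 1_F)$ is at least $\sqrt n$. Since
$\|J\|\leq3\sqrt n$, there are at most $9z$ of them. Hence $z\geq n/500$.

A coalition other than $S_A$ and at least as large would differ from $Z$ by at most $3d$
actors. By Eq.~(\ref{def}) this is impossible for large $\lambda_0$, so $S_A=S_1$.
Taking for $F$ the set of all actors gives $n_2\geq n/500$, while $n_2\leq n/2+d$. This
is Eq.~(\ref{geo}) for $k=1$. The set $U_2$ is weak by Section 6, and Theorem 2 with
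$k_0=1$ completes the proof of (iii), and of Theorem 1. \hfill$\square$

\section{Conclusion}

A two-bloc world, which is a postulate in \cite{G99}, emerges here from the minimization
of the energy, above the sharp threshold $2\sqrt{\log n/n}$. The condition
$C>\max|J_{ij}|$ would ask for about $2\sqrt{\log n}$. An alliance must outweigh the sum
of the propensities of each member, and need not outweigh each of them. One alliance and
two are no longer equivalent once secession is allowed, since the threshold for two equal
blocs is larger by a factor $\sqrt2$.

Fragmentation also acquires a quantitative meaning. Below the threshold, or after one
bloc dissolves, the ground state has $\Theta(\log n)$ coalitions of geometrically
decreasing sizes. Reinforcing the surviving alliance does not remove them. Extending it
to all actors does, as soon as its strength exceeds $\sqrt{2\log n/n}$ by a fixed
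factor.

These results concern the ground state, with Gaussian propensities between all pairs and
no external fields. They leave open the states reached by single-actor moves, the case
of $\pm1$ propensities, and whether $K/\log n$ converges.

\end{document}
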